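\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{\bf A Short Proof of Finite Dimensionality of the Global Attractor
for the 3D Viscous Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ju's theorem that the global attractor of the 3D
viscous Primitive Equations has finite Hausdorff and fractal dimensions in
$H^1$ when the heat source is only in $L^2$. We show that on the attractor,
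for small times, the solution map differs from the compact linear semigroup
by a map with a small Lipschitz constant. This follows from one product
estimate and the energy inequality of the linear equation. No bounds on time
derivatives, pointwise-in-time $H^2$ bounds or Gronwall inequality are
needed. The only properties of the attractor that enter are compactness and
invariance, so the conclusion holds for every compact invariant set.
\end{abstract}

\section{Introduction}
\label{s:intro}

Let $\Omega=D\times(-h,0)$, where $h>0$ and $D\subset\R^2$ is a smooth
bounded domain. We write $\nabla$ and $\Delta$ for the gradient and Laplacian
in the horizontal variables $(x,y)$. In terms of the horizontal velocity
$v=(v_1,v_2)$, the temperature $\theta$ and a pressure $p_s(x,y,t)$, the
viscous Primitive Equations (PEs) read as follows.

\smallskip\noindent{\em Horizontal momentum:}
\begin{equation}
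\label{e:v}
 v_t+L_1v+(v\cdot\nabla)v+w(v)v_z+\nabla p_s
 -\int_{-h}^z\nabla\theta\,d\xi+fv^\bot=0.
\end{equation}
{\em Temperature:}
\begin{equation}
\label{e:t}
 \theta_t+L_2\theta+v\cdot\nabla\theta+w(v)\theta_z=Q.
\end{equation}
{\em Vertical velocity:}
\begin{equation}
\label{e:w}
 w(v):=-\int_{-h}^z\nabla\cdot v\,d\xi,\qquad w(v)|_{z=0}=0.
\end{equation}
Here $L_i=-\nu_i\Delta-\mu_i\partial_z^2$ with $\nu_i,\mu_i>0$,
$v^\bot=(-v_2,v_1)$, $f=f_0(\beta+y)$ is the Coriolis parameter, and
$Q\in L^2(\Omega)$ does not depend on time. Let $n$ be the outer normal on
the side wall $\Gamma_s=\partial D\times[-h,0]$, and let $\alpha\gs0$. The
boundary conditions are
\begin{gather}
\label{e:bc.v}
 v_z|_{z=0}=v_z|_{z=-h}=0,\qquad v\cdot n|_{\Gamma_s}=0,\qquad
 \partial_nv\times n|_{\Gamma_s}=0,\\
\label{e:bc.t}
 (\theta_z+\alpha\theta)|_{z=0}=\theta_z|_{z=-h}=0,\qquad
 \partial_n\theta|_{\Gamma_s}=0.
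\end{gather}

The mathematical theory of this system goes back to Lions, Temam and Wang
\cite{ltw}. Global strong solutions were obtained by Cao and Titi \cite{ct07}
and by Kobelkov \cite{kob}; see \cite{kz} for other boundary conditions.
Ju \cite{j07} constructed the global attractor $\A$ in the space
$V\subset H^1$ of strong solutions. Its dimensions were shown to be finite by
Chueshov \cite{chu} in the periodic case, and by Ju and Temam \cite{jt} for
\eqref{e:bc.v}--\eqref{e:bc.t} with $\alpha=0$ and $Q,Q_z\in L^2$. Both
proofs rest on uniform $H^2$ bounds.

The theorem for $Q\in L^2$ and $\alpha\gs0$ is due to Ju \cite{j15}. That
proof first bounds $(v_t,\theta_t)$ in $L^2$ by differentiating the system in
time. It then deduces that time integrals of second derivatives over short
intervals are uniformly small on $\A$. Finally it verifies Ladyzhenskaya's
squeezing property by estimating the high modes of a difference of solutions,
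with the help of a Lipschitz estimate from \cite{j07}.

Other routes have appeared since. Uniform $H^2$ bounds for $Q\in L^2$ were
proved in \cite{j17,j17p}. For the moist atmosphere, Zhou \cite{zhou} follows
the scheme of \cite{j15}, while You and Li \cite{yl} establish an absorbing
set in $H^2$ and a smoothing property. You \cite{you} uses the method of
$\ell$-trajectories and obtains finite dimension in the weaker $L^2$ metric.
All these arguments draw on uniform {\em a priori} estimates that are
specific to the PEs.

In this article we show that, once the attractor is known to exist, no such
estimate is needed. Write the system as $U_t+AU=F(U)$, with solution operator
$S(t)$. The difficulty is that $F$ is critical: the natural $L^2$ bound for
its quadratic part is $C\|U\|_{H^1}\|U\|_{H^2}$, which is as large as the
dissipation. However, $\A$ is compact in $H^1$, so each of its points is the
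sum of one of finitely many $H^2$ functions and a remainder that is small in
$H^1$. This is enough to absorb the nonlinearity over a short time $T$, and
it gives
\[
 S(T)=e^{-TA}+\text{(a map with Lipschitz constant at most $1/4$)}
 \quad\text{on }\A.
\]
Since $e^{-TA}$ is compact, a direct covering argument finishes the proof.
We do not even use the cancellation property of the transport term.

The closest earlier work is \cite{j15}, from which we take the idea of
exploiting uniform smallness on a short time interval. The tools have their
own history. The product estimate is a form of the anisotropic inequality of
Cao and Titi \cite{ct03}. The absorption argument is that of the
Fujita--Kato local theory \cite{fk}, which was adapted to the PEs in
\cite{hk}. The uniformity of such arguments over compact sets of data is
familiar from other critical problems; see \cite{bc}. The covering argument
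belongs to the tradition of \cite{mp,mane,lady}. Our contribution is to
observe that these tools alone yield the theorem. We prove each of them in
the form needed.

Section~\ref{s:pre} contains the setting and two elementary lemmas.
Section~\ref{s:short} compares $S(T)$ with $e^{-TA}$. The main result,
Theorem~\ref{t:main}, is proved in Section~\ref{s:dim}, and
Section~\ref{s:pbc} treats no-slip boundary conditions.

\section{Preliminaries}
\label{s:pre}

We write $U=(v,\theta)$ and denote the norm and inner product of
$L^2(\Omega)$ by $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. Let
\[
 V:=\Big\{(v,\theta)\in H^1(\Omega)^3:\
 \nabla\cdot\int_{-h}^0v\,dz=0,\quad v\cdot n|_{\Gamma_s}=0\Big\},
\]
with the Hilbert norm
\[
\begin{split}
 \|U\|_V^2:={}&\|U\|_2^2+\nu_1\|\nabla v\|_2^2+\mu_1\|v_z\|_2^2
 +\nu_2\|\nabla\theta\|_2^2+\mu_2\|\theta_z\|_2^2\\
 &+\mu_2\alpha\int_D\theta(x,y,0)^2\,dxdy.
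\end{split}
\]
Because of the first term, this norm is equivalent to the $H^1$ norm for
every $\alpha\gs0$. Dimensions do not change under an equivalent norm. Let
$H$ be the closure of $V$ in $L^2(\Omega)^3$, and $\Pi$ the orthogonal
projection onto $H$.

Let $A$ be the positive self-adjoint operator in $H$ associated with the
quadratic form $\|\cdot\|_V^2$. The embedding $V\subset H$ is compact, so $V$
has an orthogonal basis of eigenvectors of $A$, with eigenvalues
$\lambda_k\uparrow\infty$. Hence $D(A)$ is dense in $V$, and $e^{-tA}$ is a
compact operator on $V$ for $t>0$. As in \cite{ct07,j07,j15}, we use the
standard regularity of the linear stationary problem:
\begin{equation}
\label{e:ell}
 D(A)\subset H^2(\Omega)^3,\qquad \|U\|_{H^2}\ls C\|AU\|_2.
\end{equation}

\begin{rmrk}\rm
The edges of $\Omega$ cause no trouble in \eqref{e:ell}, because the
variables separate. Let $\phi$ be $v$ or $\theta$, and let $\psi$ be the
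corresponding component of $AU$. Expand both in the orthonormal
eigenfunctions of $-\partial_z^2$ under the top and bottom conditions for
$\phi$, with eigenvalues $\kappa_k\gs0$. The coefficients solve
$-\nu_i\Delta\phi_k+(1+\mu_i\kappa_k)\phi_k=\psi_k$ in $D$ under the lateral
conditions; the constant mode of $v$ solves the corresponding Stokes problem.
Testing with $\phi_k$, and then using classical elliptic regularity in the
smooth domain $D$ \cite{adn}, gives
\[
 (1+\kappa_k)\|\phi_k\|_{L^2(D)}+\kappa_k^{1/2}\|\nabla\phi_k\|_{L^2(D)}
 +\|\phi_k\|_{H^2(D)}\ls C\|\psi_k\|_{L^2(D)}
\]
uniformly in $k$. Squaring and summing yields \eqref{e:ell}.
\end{rmrk}

The projection $\Pi$ removes $\nabla p_s$, and \eqref{e:v}--\eqref{e:bc.t}
becomes
\begin{equation}
\label{e:abs}
 U_t+AU=F(U):=\Pi\big[(0,Q)+RU-B(U,U)\big],
\end{equation}
where
\[
 RU:=U+\Big(\int_{-h}^z\nabla\theta\,d\xi-fv^\bot,\ 0\Big),\qquad
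 B(U,\tilde U):=(v\cdot\nabla)\tilde U+w(v)\tilde U_z.
\]

\begin{defn}
A {\em strong solution} on $[0,T]$ is a function
$U\in C([0,T];V)\cap L^2(0,T;D(A))$ satisfying \eqref{e:abs} in the sense of
distributions in time.
\end{defn}

The object of our study is provided by the following existence theorem.

\begin{thrm}[\cite{j07}]
\label{t:attractor}
Let $Q\in L^2(\Omega)$. Each $U_0\in V$ is the initial value of a unique
strong solution $S(t)U_0$, defined for all $t\gs0$. The semigroup $S(t)$ has
a global attractor $\A$. In particular,
\begin{equation}
\label{e:A}
 \A\text{ is compact in }V,\qquad S(t)\A=\A\quad\text{for all }t\gs0.
\end{equation}
\end{thrm}

\begin{rmrk}\rm
If $\alpha=0$, then $\frac{d}{dt}\int_\Omega\theta=\int_\Omega Q$. In that
case the attractor has to be understood with the usual normalization
$\int_\Omega Q=\int_\Omega\theta=0$. This plays no role below, where $\A$ may
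be any nonempty set satisfying \eqref{e:A}.
\end{rmrk}

From now on, $C$ denotes constants that depend only on $\Omega$, the
coefficients of the system, $\|Q\|_2$ and $\max_{U\in\A}\|U\|_V$.

All nonlinear terms will be measured in a single norm. For $U\in D(A)$, set
\[
 g_U(x,y):=\int_{-h}^0\big(|U|^2+|\nabla U|^2+|U_z|^2\big)\,dz,\qquad
 \|U\|_X:=\|g_U\|_{L^2(D)}^{1/2}.
\]
Thus $\|U\|_X$ is the norm of $(U,\nabla U,U_z)$ in $L^4(D;L^2(-h,0))$.

\begin{lemm}
\label{l:prod}
For all $U,\tilde U\in D(A)$,
\begin{align}
\label{e:int}
 \|U\|_X^2&\ls C\|U\|_V\|AU\|_2,\\
\label{e:lip}
 \|F(U)-F(\tilde U)\|_2&\ls
 C\big(1+\|U\|_X+\|\tilde U\|_X\big)\|U-\tilde U\|_X.
\end{align}
\end{lemm}

\begin{prf}
The planar Sobolev embedding $W^{1,1}(D)\subset L^2(D)$ and the
Cauchy--Schwarz inequality give
\[
 \|g_U\|_{L^2(D)}\ls C\int_D\big(g_U+|\nabla g_U|\big)
 \ls C\|U\|_{H^1}\|U\|_{H^2}.
\]
With \eqref{e:ell}, this is \eqref{e:int}.

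On almost every vertical segment we have
$\sup_z(|v|^2+|w(v)|^2)\ls Cg_U$, by the embedding
$H^1(-h,0)\subset L^\infty(-h,0)$ and the definition of $w(v)$. Hence
\[
 \|B(U,\tilde U)\|_2^2\ls C\int_Dg_U\,g_{\tilde U}
 \ls C\|U\|_X^2\|\tilde U\|_X^2.
\]
Also $\|RU\|_2^2\ls C\int_Dg_U\ls C\|U\|_X^2$. Now \eqref{e:lip} follows from
$B(U,U)-B(\tilde U,\tilde U)=B(U-\tilde U,U)+B(\tilde U,U-\tilde U)$.
\end{prf}

Taking $\tilde U=0$ in \eqref{e:lip}, we obtain
\begin{equation}
\label{e:F}
 \|F(U)\|_2^2\ls C\big(1+\|U\|_X^4\big).
\end{equation}
By \eqref{e:int}, \eqref{e:F} and \eqref{e:abs}, every strong solution
satisfies $\int_0^T\|U\|_X^4\,dt<\infty$ and $U_t\in L^2(0,T;H)$. The
following linear energy inequality therefore applies to strong solutions and
to their differences.

\begin{lemm}
\label{l:en}
Let $Z\in L^2(0,T;D(A))$ and $Z_t\in L^2(0,T;H)$. Then, for $0\ls t\ls T$,
\[
 \|Z(t)\|_V^2+\int_0^t\|AZ\|_2^2\,ds
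 \ls\|Z(0)\|_V^2+\int_0^t\|Z_t+AZ\|_2^2\,ds.
\]
\end{lemm}

\begin{prf}
We have $Z\in C([0,T];V)$ and
$\frac{d}{dt}\|Z\|_V^2=2\langle Z_t,AZ\rangle$, by
\cite[Ch.~III, Lemma~1.2]{temam} applied to $A^{1/2}Z$. It remains to
integrate $2\langle Z_t,AZ\rangle+\|AZ\|_2^2\ls\|Z_t+AZ\|_2^2$.
\end{prf}

\section{Short-Time Estimates on the Global Attractor}
\label{s:short}

The next lemma takes the place of Sections 3 and 4 of \cite{j15}.

\begin{lemm}
\label{l:small}
As $T\to0^+$,
\[
 \omega(T):=\sup_{U_0\in\A}\int_0^T\|S(t)U_0\|_X^4\,dt\longrightarrow0.
\]
\end{lemm}

\begin{prf}
Fix $\veps>0$. Since $\A$ is compact and $D(A)$ is dense in $V$, finitely
many balls of $V$ with radius $\veps$ and centers $\Phi_j\in D(A)$ cover
$\A$. If $U\in\A\cap D(A)$ lies in the $j$th ball, then \eqref{e:int} applied
to $U-\Phi_j$ gives
\begin{equation}
\label{e:split}
 \|U\|_X^4\ls8\|U-\Phi_j\|_X^4+8\|\Phi_j\|_X^4
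 \ls C\veps^2\|AU\|_2^2+C_\veps.
\end{equation}
Here $C$ does not depend on $\veps$, and $C_\veps$ depends on $\veps$ and the
finitely many centers, but not on $U$.

Let $U_0\in\A$, $U(t)=S(t)U_0$, $T\ls1$ and $m:=\int_0^T\|U\|_X^4\,dt<\infty$.
Lemma~\ref{l:en} and \eqref{e:F} show that $\int_0^T\|AU\|_2^2\,dt\ls C(1+m)$.
Since $U(t)\in\A\cap D(A)$ for almost every $t$, we may integrate
\eqref{e:split} to get
\[
 m\ls C\veps^2(1+m)+C_\veps T.
\]
If $C\veps^2\ls1/2$, it follows that $\omega(T)\ls2C\veps^2+2C_\veps T$. Let
$T\to0$ and then $\veps\to0$.
\end{prf}

\begin{thrm}
\label{t:pert}
For every $\delta>0$ there is $T>0$ such that
\[
 \|S(T)a-S(T)b-e^{-TA}(a-b)\|_V\ls\delta\|a-b\|_V
 \qquad\text{for all }a,b\in\A.
\]
\end{thrm}

\begin{prf}
Let $W(t):=S(t)a-S(t)b$ and
\[
 G:=\int_0^T\|W_t+AW\|_2^2\,dt
 =\int_0^T\|F(S(t)a)-F(S(t)b)\|_2^2\,dt<\infty.
\]
By \eqref{e:int} and Lemma~\ref{l:en},
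\[
 \int_0^T\|W\|_X^4\,dt\ls C\sup_{[0,T]}\|W\|_V^2\int_0^T\|AW\|_2^2\,dt
 \ls C\big(\|a-b\|_V^2+G\big)^2.
\]
Therefore \eqref{e:lip} and the Cauchy--Schwarz inequality in time give
\[
\begin{split}
 G&\ls C\big(T+\omega(T)\big)^{1/2}\Big(\int_0^T\|W\|_X^4\,dt\Big)^{1/2}\\
 &\ls C\big(T+\omega(T)\big)^{1/2}\big(\|a-b\|_V^2+G\big).
\end{split}
\]
By Lemma~\ref{l:small} we can choose $T$, independently of $a$ and $b$, so
that $C(T+\omega(T))^{1/2}\ls\delta^2/(1+\delta^2)$ in the last line. Then
$G\ls\delta^2\|a-b\|_V^2$.

The function $Z(t):=W(t)-e^{-tA}(a-b)$ has the regularity required in
Lemma~\ref{l:en}, because $a-b\in V$. It satisfies $Z(0)=0$ and
$Z_t+AZ=W_t+AW$. Hence $\|Z(T)\|_V^2\ls G\ls\delta^2\|a-b\|_V^2$.
\end{prf}

\section{Dimensions of the Global Attractor}
\label{s:dim}

Let $N_r(\A)$ be the least number of sets of $V$-diameter at most $r$ that
cover $\A$. The fractal dimension of $\A$ is
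\[
 d_F(\A):=\limsup_{r\to0^+}\frac{\ln N_r(\A)}{\ln(1/r)},
\]
and the Hausdorff dimension always satisfies $d_H(\A)\ls d_F(\A)$.

\begin{thrm}
\label{t:main}
For every $Q\in L^2(\Omega)$ and $\alpha\gs0$, the dimensions of the global
attractor in $V$ satisfy $d_H(\A)\ls d_F(\A)<\infty$. The same holds for
every nonempty set $\A$ satisfying \eqref{e:A}.
\end{thrm}

\begin{prf}
Take $T$ from Theorem~\ref{t:pert} with $\delta=1/4$. Since $e^{-TA}$ is
compact, the image under $e^{-TA}$ of the closed unit ball of $V$ is covered
by finitely many sets $K_1,\dots,K_N$ of diameter at most $1/4$.

Let $E\subset\A$ be a nonempty set of diameter at most $r$, where $r>0$, and
fix $a_0\in E$. Then $E$ is the union of the sets
\[
 E_j:=\{a\in E:\ e^{-TA}(a-a_0)\in rK_j\},\qquad j=1,\dots,N.
\]
For $a,b\in E_j$, Theorem~\ref{t:pert} gives
\[
 \|S(T)a-S(T)b\|_V\ls\|e^{-TA}(a-b)\|_V+\tfrac14\|a-b\|_V
 \ls\frac r4+\frac r4=\frac r2.
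\]
Thus $S(T)E$ is a union of $N$ subsets of $\A$ of diameter at most $r/2$.

Choose $r_0>\operatorname{diam}\A$. Since $S(T)\A=\A$, induction shows that
$\A$ is a union of at most $N^k$ sets of diameter at most $2^{-k}r_0$, for
every $k\gs0$. So $N_r(\A)\ls N^k$ when $2^{-k}r_0\ls r<2^{1-k}r_0$, and
therefore $d_F(\A)\ls\log_2N$.
\end{prf}

\begin{rmrk}\rm
The squeezing property proved in \cite{j15} also follows. If $P_k$ is the
orthogonal projection onto the first $k$ eigenvectors of $A$, then
Theorem~\ref{t:pert} yields
\[
 \|(I-P_k)(S(T)a-S(T)b)\|_V\ls\big(e^{-\lambda_{k+1}T}+\delta\big)\|a-b\|_V,
 \qquad a,b\in\A.
\]
Like the theorem of \cite{j15}, Theorem~\ref{t:main} is qualitative. Our time
$T$ comes from compactness, and we claim no bound in terms of the physical
parameters.
\end{rmrk}

\section{The case of physical boundary conditions}
\label{s:pbc}

The last section of \cite{j15} replaces \eqref{e:bc.v} by
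\begin{equation}
\label{e:bc.p}
 (v_z+\alpha_vv)|_{z=0}=0,\qquad v|_{z=-h}=0,\qquad v|_{\Gamma_s}=0,
\end{equation}
with $\alpha_v\gs0$; see \cite{kz,j17p} for strong solutions in this setting.
In the definition of $V$ we now require $v=0$ on the bottom and the side
wall, and we add $\mu_1\alpha_v\int_D|v(x,y,0)|^2\,dxdy$ to $\|U\|_V^2$. The
system again has the form \eqref{e:abs}, and \eqref{e:ell} holds for the new
operator $A$ by \cite{ziane} and \cite[Section~4]{tz}.

Our proofs used the boundary conditions only through the definition of $A$
and \eqref{e:ell}, since no nonlinear term was integrated by parts. They
therefore apply without change. Under \eqref{e:bc.p} and \eqref{e:bc.t},
every compact invariant subset of $V$, and in particular the global
attractor, has finite Hausdorff and fractal dimensions in $V$.

\end{document}
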